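\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm}

\newtheorem{proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\qu}{\mb{u}} \newcommand{\qw}{\mb{w}} \newcommand{\qx}{\mb{x}}
\newcommand{\qz}{\mb{z}} \newcommand{\qv}{\mb{v}} \newcommand{\qf}{\mb{f}}
\newcommand{\qA}{\mb{A}} \newcommand{\qH}{\mb{H}} \newcommand{\qI}{\mb{I}}
\newcommand{\qP}{\mb{P}} \newcommand{\qX}{\mb{X}} \newcommand{\qZ}{\mb{Z}}
\newcommand{\qT}{\mb{T}} \newcommand{\qG}{\mb{G}} \newcommand{\qQ}{\mb{Q}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}} \newcommand{\cU}{\mathcal{U}}
\newcommand{\vl}{\boldsymbol{\lambda}} \newcommand{\vxi}{\boldsymbol{\xi}}

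\title{Globally Optimum Transceiver Design and Tight Complexity Bounds for MIMO
Interference Networks With a Fixed Number of Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a MIMO interference network in which $D$ data streams are sent
between nodes with $N$ antennas, using linear transmit and receive beamformers.
Computing the Pareto boundary of the rate region is NP-hard when the number of
users grows, but its complexity for a fixed number of users has been open, even
for two users with one stream each. We settle this question for every fixed $D$.
First, achievability of a rate tuple is decided exactly, and the boundary is
computed to any precision, at a cost of $(DN)^{O(D^2)}$ times a fixed polynomial
in the input length and the number of output bits. Second, for an accuracy of
$\eps$ bits the first factor is replaced by $(D/\eps)^{O(D^2)}$, whatever the
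array size and the signal-to-noise ratio. To this end we construct a list of
subspaces, of dimension independent of $N$, in which the effective channel of
any design is reproduced exactly up to a common factor $1/(1+\eps)$. Third,
under the exponential time hypothesis, the order $D^2$ of both exponents is
optimal, already for the sum rate and the max-min rate of the single-stream
interference channel.
\end{abstract}

\section{Introduction}\label{sec:intro}
Interference limits the throughput of cellular, ad hoc and full-duplex networks.
Antenna arrays allow a transmitter to steer energy away from unintended
receivers and allow a receiver to reject part of what remains. The best
trade-offs that such linear processing can offer form the Pareto boundary of the
rate region. In many deployments only a few links are coordinated, while every
node carries a large array. It is therefore important to know how the cost of
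finding the boundary depends separately on the number of streams and on the
number of antennas.

The problem is well understood when one end of each link has a single antenna.
In~\cite{JLD}, the Pareto optimal beamformers of the multiple-input
single-output (MISO) interference channel were shown to be combinations of the
channel vectors, so the search space does not grow with the array.
In~\cite{ZhangCui}, boundary points were obtained from convex feasibility
problems, and in~\cite{LZC} the weighted sum rate was maximized globally by
monotonic optimization. With arrays at both ends the channel matrices have full
rank in general, and this reduction of dimension is lost.

For the multiple-input multiple-output (MIMO) channel, Cao, Jorswieck and
Shi~\cite{Cao} studied the computation of the single-stream Pareto boundary as
an open problem, which they described as nonconvex and even NP-hard. For two
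users they found the non-strict part of the boundary and the two end points of
the strict part. They obtained an inner bound on the rest by alternating
semidefinite relaxation (SDR). An alternating rate profile method was given
in~\cite{MCJ}, a necessary structure of Pareto optimal precoders
in~\cite{ParkSung}, and an algorithm that reaches stationary points of the
weighted sum rate in~\cite{WMMSE}. These methods do not guarantee a global
optimum. On the negative side, sum rate maximization is
NP-hard~\cite{LuoZhang}, and so is max-min transceiver design~\cite{LDL,RHL}.
However, the instances in these proofs have a growing number of streams. To our
knowledge, neither a polynomial-time algorithm nor a lower bound was available
for a fixed number of streams and growing arrays.

In this paper we give both, with exponents of matching order. We obtain the
following results.
\begin{enumerate}
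\item For $D$ streams and $N$ antennas, rate targets can be tested exactly with
complexity factor $(DN)^{O(D^2)}$. In particular, the two-user Pareto boundary
of~\cite{Cao} is computable in polynomial time.

\item For every $\eps>0$ we construct a list of subspaces of dimension
$O(D^9/\eps^2)$. Any design can be moved into one of them while all desired and
interfering gains are kept exactly, up to a common factor $1/(1+\eps)$.

\item As a consequence, the global optimum is found within $\eps$ bits with
complexity factor $(D/\eps)^{O(D^2)}$. This factor depends neither on $N$ nor on
the signal-to-noise ratio (SNR).

\item Under the exponential time hypothesis (ETH), no algorithm has exponent
$o(D^2)$ in $N/\eps$. Hence both of the above exponents have optimal order.
\end{enumerate}

Several tools come from earlier work. The tractability of systems with few
quadratic constraints was discovered by Barvinok~\cite{Barvinok} and developed
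in~\cite{GP,Bienstock,KR}, and our first result is a direct application of the
theorem of Grigoriev and Pasechnik~\cite{GP}. The other results need more. We
locate a beamformer in the null space of a Karush--Kuhn--Tucker (KKT) matrix and
bound the dimension of that space, as is done in rank-one proofs for SDR, see,
e.g.,~\cite{FD}. We also use the rounding of a semidefinite solution by random
signs~\cite{NRT}, nets on the values of a few quadratic forms~\cite{ShiWu}, and
a search restricted to a small eigenspace, as in~\cite{ABS}. The lower bound
groups variables and clauses in the manner of~\cite{PW}.

Section~\ref{sec:model} describes the network and the design problem.
Section~\ref{sec:design} develops the exact and the reduced-dimension schemes,
and Section~\ref{sec:lower} gives the lower bound. The scope of the results is
discussed in Section~\ref{sec:disc}, and conclusions are drawn in
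Section~\ref{sec:concl}.

\emph{Notation:} Matrices and vectors are written in bold upper and lower case.
The conjugate transpose is $(\cdot)^\dag$, the trace is $\tr(\cdot)$, and
$\|\cdot\|$ is the Euclidean or spectral norm. We write $\|\cdot\|_\infty$ for
the largest modulus of a coordinate, $\preceq$ for the semidefinite order and
$\mathtt{E}\{\cdot\}$ for expectation. A complex number is called rational if
its real and imaginary parts are. Time is counted in bit operations. Constants
in $O(\cdot)$ are absolute, while those in $O_K(\cdot)$ may depend on $K$.

\section{System Model and Problem Formulation}\label{sec:model}
The network carries $D\geq2$ independent Gaussian streams of unit power. Stream
$s$ has a transmit beamformer $\qw_s\in\C^N$ and a receive beamformer
$\qu_s\in\C^N$. The channel from the transmitter of stream $t$ to the receiver
of stream $s$ is an arbitrary rational matrix $\qH_{st}\in\C^{N\times N}$. Power
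budgets and noise levels are absorbed into these matrices, and smaller arrays
are padded with zeros. The effective gains are
\begin{equation}\label{eq:gain}
g_{st}=\qu_s^\dag\qH_{st}\qw_t .
\end{equation}
A design is \emph{feasible} if
\begin{equation}\label{eq:power}
\|\qu_s\|^2\leq1,\qquad \sum_{t\in\mathcal{T}}\|\qw_t\|^2\leq1
\end{equation}
for every stream $s$ and for the set $\mathcal{T}$ of streams of every
transmitter. Interference is treated as noise, so the
signal-to-interference-plus-noise ratio (SINR) of stream $s$ is
\begin{equation}\label{eq:sinr}
\gamma_s=\frac{|g_{ss}|^2}{1+\sum_{t\neq s}|g_{st}|^2}
\end{equation}
when $\|\qu_s\|=1$. We use~\eqref{eq:sinr} for shorter $\qu_s$ too. This does
not change any optimum, because normalizing $\qu_s$ cannot decrease $\gamma_s$.

The streams are partitioned into groups $\cU_1,\dots,\cU_J$, with rates
$R_j=\sum_{s\in\cU_j}\log_2(1+\gamma_s)$. Given rational weights
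$\beta_j\in(0,1]$, the design problem is
\begin{equation}\label{eq:main}
\max_{\{\qu_s,\qw_s\}}\ \min_{1\leq j\leq J}\ \beta_jR_j
\qquad\text{s.t.}\quad\eqref{eq:power}.
\end{equation}
With one group per user, \eqref{eq:main} is the rate profile problem, and
varying the weights traces the Pareto boundary, including its nonconvex parts.
Unit weights give the max-min rate, and a single group gives the sum rate. The
$K$-user single-stream interference channel is the case $D=K$ with one stream
per transmitter. We denote the bit length of the input by $L$, so that
$L\geq D^2N^2$. An \emph{$\eps$-solution}, $0<\eps\leq1$, is a feasible design
whose objective is within $\eps$ of the optimum.

\begin{Remark}
Uplink, downlink and multicell networks are obtained by repeating channel
matrices, and a residual self-interference channel is one more matrix
$\qH_{st}$. Joint decoding of the streams that a user receives from its
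transmitter is also covered. Let that user have channel $\qH$, precoder $\mb{W}$
and interference-plus-noise covariance $\boldsymbol{\Sigma}$. A unitary rotation
of the columns of $\mb{W}$ makes
$\mb{W}^\dag\qH^\dag\boldsymbol{\Sigma}^{-1}\qH\mb{W}$ diagonal and leaves
$\mb{W}\mb{W}^\dag$ unchanged. The receivers
$\qu_s\propto\boldsymbol{\Sigma}^{-1}\qH\qw_s$ then attain the log-determinant
rate.
\end{Remark}

\section{Globally Optimum Transceiver Design}\label{sec:design}
We first solve~\eqref{eq:main} with all beamformers confined to a given
subspace, which may be the whole space. We then show how to choose subspaces
whose dimension does not depend on $N$.

\subsection{Exact Scheme}
We use the following result~\cite[Theorem~1.2]{GP}. Let
$Q:\mathbb{R}^a\to\mathbb{R}^m$ have integer polynomial components of degree at
most two, and let $p$ be an integer polynomial of degree at most $d$ in $m$
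variables. Then a finite set of zeros of $p\circ Q$ that meets every connected
component of its real zero set can be computed with $(da)^{O(m)}$ arithmetic
operations. The integers involved have bit size at most $(da)^{O(m)}$ times that
of the input. The points are returned as real algebraic numbers of degree
$(da)^{O(m)}$.

\begin{proposition}\label{prop:exact}
Let the input include a rational basis of an $n$-dimensional subspace
$\cV\subseteq\C^N$ and positive rationals $\Gamma_1,\dots,\Gamma_J$. In time
$(Dn)^{O(D^2)}L^{O(1)}$ one can decide whether a feasible design with all
beamformers in $\cV$ has $R_j\geq\log_2\Gamma_j$ for all $j$, and find one if it
exists. An $\eps$-solution of~\eqref{eq:main} restricted to $\cV$ is found in
time
\begin{equation}\label{eq:exacttime}
(Dn)^{O(D^2)}\big(L+\log(1/\eps)\big)^{O(1)}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
The $j$th rate constraint is equivalent to
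\begin{equation}\label{eq:poly}
\prod_{s\in\cU_j}\!\Big(1+\sum_{t}|g_{st}|^2\Big)\geq
\Gamma_j\prod_{s\in\cU_j}\!\Big(1+\sum_{t\neq s}|g_{st}|^2\Big).
\end{equation}
Turn each of the at most $3D$ inequalities in~\eqref{eq:power}
and~\eqref{eq:poly} into an equation with a squared real slack variable. Let $Q$
consist of the real and imaginary parts of the $g_{st}$, the $2D$ squared norms
and the slack variables. These are $O(D^2)$ functions of degree at most two in
at most $4Dn+3D$ real variables. Each equation has degree at most $2D$ in the
components of $Q$. Let $p$ be the sum of the squared residuals of these
equations and clear denominators. The quoted theorem gives the first claim.

All rates are at most some $R_{\max}=L^{O(1)}$. Bisect on a trial value
$R_0\in[0,R_{\max}\min_j\beta_j]$, using rationals with
$|\log_2\Gamma_j-R_0/\beta_j|\leq\eps/4$. A positive answer yields a design of
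value at least $R_0-\eps/4$. A negative answer shows that the optimum is below
$R_0+\eps/4$. Stopping at width $\eps/4$ leaves an error of $3\eps/4$. The rates
are $2^{L^{O(1)}}$-Lipschitz on the feasible set, so polynomially many bits
suffice to round the design to a feasible rational one at a further loss of
$\eps/4$.
\end{IEEEproof}

With $\cV=\C^N$, Proposition~\ref{prop:exact} solves~\eqref{eq:main} in
polynomial time for every fixed $D$. Bisection on $\Gamma_1$ alone maximizes one
rate under lower bounds on the others, which gives the boundary points sought
in~\cite{Cao}.

\subsection{Reduced-Dimension Scheme}
The degree of the polynomial in $N$ in~\eqref{eq:exacttime} grows with $D$. We
now remove this dependence. Two standard polynomial-time operations are needed.
The first is convex minimization to accuracy $2^{-b}$ over a convex body with
known inner and outer balls~\cite{GLS}. The second replaces a rational matrix by
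one within distance $2^{-b}$ whose singular value decomposition (SVD) is known
and rational. This is done by computing an approximate SVD, see,
e.g.,~\cite{PanChen}, and rounding the unitary factors in a rational (Cayley)
parametrization.

We begin with quadratic forms of bounded norm. The subspace $\cE$ below will
later hold the strong directions of the channels, on which no error is allowed.

\begin{proposition}\label{prop:forms}
Let $\qA_1=\qI,\qA_2,\dots,\qA_M$, $M\geq2$, be rational Hermitian $n\times n$
matrices of norm at most one. Let $\cE\subseteq\C^n$ have dimension $e$ and
rational orthogonal projector $\qP$, and let $\delta\in(0,1]$ be rational. In
time $(M/\delta)^{O(M)}$ times a fixed polynomial in the input length, one can
list subspaces $\cS\supseteq\cE$ of dimension at most $2e+384M/\delta^2+1$ with
the following property. For every $\qz$ with $\|\qz\|\leq1$, some $\cS$ in the
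list contains a vector $\qz'$ such that
\begin{equation}\label{eq:forms}
\qP\qz'=\qP\qz,\qquad
|\qz'^\dag\qA_j\qz'-\qz^\dag\qA_j\qz|\leq\delta\quad\forall j .
\end{equation}
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:forms}.
\end{IEEEproof}

The proof relaxes $\qz\qz^\dag$ to the sum of a rank-one matrix and a positive
semidefinite matrix with small eigenvalues. The second summand can be found by
convex optimization and rounded to a vector. A small penalty on the first
summand forces it into the null space of a KKT matrix with few small singular
values, and this matrix is determined by only $M$ multipliers.

Proposition~\ref{prop:forms} alone is not sufficient for~\eqref{eq:main}. An
error of $\delta\|\qH_{st}\|$ in a cross gain can destroy a null, and the
resulting rate loss is unbounded as the SNR grows. The next result removes this
error altogether.

\begin{proposition}\label{prop:reduce}
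Let $\eps\in(0,1]$ be rational and let the channel matrices be given with
rational SVDs. In time $(D/\eps)^{O(D^2)}L^{O(1)}$ one can list subspaces
$\cV\subseteq\C^N$ of dimension $O(D^9/\eps^2)$ with the following property. For
every feasible design with gains $g_{st}$, there is a feasible design with all
beamformers in one listed $\cV$ and with gains
\begin{equation}\label{eq:same}
\tilde g_{st}=\frac{g_{st}}{1+\eps}\qquad\text{for all }s,t .
\end{equation}
In particular, its SINRs satisfy $\tilde\gamma_s\geq\gamma_s/(1+\eps)^2$.
\end{proposition}

\begin{IEEEproof}
Put $r=2D+2$ and $\delta=\eps/(8D^3)$. If $N<r$, list $\C^N$ alone. Otherwise
let $\sigma_{st}$ be the $r$th largest singular value of $\qH_{st}$. Let $\cE_0$
be spanned by the $r$ leading left and right singular vectors of all $D^2$
channels. We proceed in three steps.

\emph{1) The list:} Stack the $2D$ beamformers into $\qz\in\C^{2DN}$. Then
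$g_{st}=\qz^\dag\mb{B}_{st}\qz$, where the only nonzero block of $\mb{B}_{st}$
is $\qH_{st}$. Let $\cE$ consist of the vectors whose blocks all lie in $\cE_0$,
so that $e=O(D^4)$, and put
\begin{equation*}
\mb{C}_{st}=\mb{B}_{st}-\qP\mb{B}_{st}\qP .
\end{equation*}
The $r$ leading terms of the SVD of $\qH_{st}$ cancel in $\mb{C}_{st}$, and the
remainder has norm at most $\sigma_{st}$. Hence
$\|\mb{C}_{st}\|\leq2\sigma_{st}$. Apply Proposition~\ref{prop:forms} to the
identity, the $2D$ block projectors and, whenever $\sigma_{st}>0$, the matrices
\begin{equation}\label{eq:normalized}
\frac{\mb{C}_{st}+\mb{C}_{st}^\dag}{4\sigma_{st}},\qquad
\frac{\mb{C}_{st}-\mb{C}_{st}^\dag}{4\mathrm{i}\,\sigma_{st}} .
\end{equation}
Thus $M\leq2D^2+2D+1$. For each resulting $\cS$, list the span $\cV$ of all
blocks of all vectors in $\cS$. It contains $\cE_0$, and
$\dim\cV\leq2D\dim\cS=O(D^9/\eps^2)$.

\emph{2) Approximation:} A feasible design has $\|\qz\|^2\leq2D$.
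Apply~\eqref{eq:forms} to $\qz/\sqrt{2D}$ and scale back. We obtain a design
$\qz'$ with all beamformers in one listed $\cV$, in which each squared norm has
grown by at most $2D\delta$. Since $\qP\qz'=\qP\qz$, the gains differ only
through $\mb{C}_{st}$. The errors $\Delta_{st}=g_{st}-g'_{st}$ therefore satisfy
\begin{equation}\label{eq:err}
|\Delta_{st}|\leq\sqrt2\cdot2\sigma_{st}\cdot2D\delta\leq6D\delta\,\sigma_{st}.
\end{equation}
This also holds when $\sigma_{st}=0$, because then $\mb{C}_{st}=\mb{0}$.

\emph{3) Exact correction:} Treat the pairs $(s,t)$ with $\sigma_{st}>0$ one at
a time, and write $\qu_i,\qw_i$ for the current beamformers. The $2D+1$
homogeneous linear conditions
\begin{align}
&\qw_t^\dag\mb{b}=0,\qquad \qu_i^\dag\qH_{it}\mb{b}=0,\nonumber\\
&(\qH_{si}\qw_i)^\dag\qH_{st}\mb{b}=0,\qquad i=1,\dots,D,\label{eq:zf}
\end{align}
have a unit solution $\mb{b}$ in the span of the $r$ leading right singular
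vectors of $\qH_{st}$. Put $h=\|\qH_{st}\mb{b}\|\geq\sigma_{st}$ and
$\mb{a}=\qH_{st}\mb{b}/h$. Both $\mb{a}$ and $\mb{b}$ lie in $\cE_0$. Choose
scalars with $\bar c\,c'=\Delta_{st}/h$ and $|c|=|c'|$, and update
\begin{equation*}
\qu_s\leftarrow\qu_s+c\,\mb{a},\qquad \qw_t\leftarrow\qw_t+c'\mb{b}.
\end{equation*}
By~\eqref{eq:zf}, all terms of first order in $c$ or $c'$ vanish in every gain.
The only second-order term is $\bar c\,c'\mb{a}^\dag\qH_{st}\mb{b}=\Delta_{st}$.
Thus the gain $(s,t)$ is restored exactly and no other gain changes.
Furthermore, \eqref{eq:zf} includes $\mb{b}\perp\qw_t$ and, for $i=s$,
$\mb{a}\perp\qu_s$. By~\eqref{eq:err}, the two squared norms grow by
$|\Delta_{st}|/h\leq6D\delta$ each.

Every beamformer is updated at most $D$ times. Its squared norm therefore
exceeds the original one by at most $2D\delta+6D^2\delta\leq\eps/D$, so the
left-hand sides in~\eqref{eq:power} are at most $1+\eps$. Dividing all
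beamformers by $\sqrt{1+\eps}$ gives a feasible design that
satisfies~\eqref{eq:same}. The SINR bound follows from~\eqref{eq:sinr}.
\end{IEEEproof}

The same quantity $\sigma_{st}$ bounds the approximation error from above and
the efficiency of the correction from below. This is why the channel strength
cancels. Algorithm~\ref{alg:main} collects the steps.

\begin{algorithm}[t]
\caption{Reduced-dimension scheme for problem~\eqref{eq:main}}\label{alg:main}
\textbf{Step 1:} Replace each $\qH_{st}$ by a matrix with a rational SVD, so
that the objective of any feasible design changes by at most $\eps/8$.

\textbf{Step 2:} Compute the list of Proposition~\ref{prop:reduce} with
parameter $\eps/(12D)$.

\textbf{Step 3:} In each listed subspace, compute an $(\eps/2)$-solution by
Proposition~\ref{prop:exact}.

\textbf{Step 4:} Return the design with the largest objective.
\end{algorithm}

\begin{proposition}\label{prop:scheme}
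For arbitrary channels, an $\eps$-solution of~\eqref{eq:main} can be computed
deterministically in time
\begin{equation}\label{eq:time}
\big(D\min\{N,1/\eps\}\big)^{O(D^2)}\big(L+\log(1/\eps)\big)^{O(1)} .
\end{equation}
\end{proposition}

\begin{IEEEproof}
If $N\leq1/\eps$, use Proposition~\ref{prop:exact} with $\cV=\C^N$. Otherwise
use Algorithm~\ref{alg:main}. The function
$\mb{g}\mapsto\ln(1+\|\mb{g}\|^2)$ is $1$-Lipschitz, and each stream rate in
nats is a difference of two such functions. Step~1 therefore needs only
$O(\log(D/\eps))$ bits of absolute accuracy. Passing to the modified channels
and back costs $\eps/4$. By Proposition~\ref{prop:reduce}, the restriction to
the list costs at most $2D\log_2(1+\eps/(12D))<0.241\eps$. Step~3 costs
$\eps/2$, and the margin that remains covers a finite-precision comparison in
Step~4. Step~3 is run with $n=O(D^{11}/\eps^2)$, so~\eqref{eq:exacttime}
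and the time bound of Proposition~\ref{prop:reduce} give~\eqref{eq:time}.
\end{IEEEproof}

\section{Optimality of the Exponent}\label{sec:lower}
Since the network has only $D$ rates, one might expect an exponent of order $D$
to suffice. We now show that it does not. Recall that the ETH~\cite{IPZ} asserts
that, for some $c_0>0$, satisfiability of 3-CNF formulas with $\nu$ variables
cannot be decided in time $O(2^{c_0\nu})$.

\begin{proposition}\label{prop:lower}
Assume the ETH. There are constants $c>0$ and $K_0$ such that the following
holds for every fixed $K\geq K_0$. No deterministic algorithm computes the
maximum sum rate of the $K$-user single-stream MIMO interference channel within
an additive error $\eps$ in time
\begin{equation}\label{eq:lower}
O_K\big((L/\eps)^{cK^2}\big).
\end{equation}
The same is true for the max-min rate. Both statements hold already for
instances with $L=O_K(N^2\log N)$ and $1/\eps=O_K(N^{16})$.
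\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

In the construction, the direct links and one cycle of $K$ cross links force all
$2K$ beamformers to be nearly equal up to phase. Each of the other $K(K-2)$
cross links then imposes an arbitrary quadratic equation on the common vector.

Proposition~\ref{prop:lower} excludes the running times
$f(K)(L+\log(1/\eps))^{o(K^2)}$ and $f(K)\eps^{-o(K^2)}L^{O(1)}$ for every
function $f$. The exponent in~\eqref{eq:time} therefore has optimal order on
both branches of the minimum.

\section{Discussion}\label{sec:disc}
Our results separate the MIMO channel from the MISO channel. In the latter, each
transmit beamformer may be restricted to the span of its $K$ channel
vectors~\cite{JLD}. Proposition~\ref{prop:exact} with $n\leq K^2$ transmit
dimensions then gives any precision in time $f(K)(L+\log(1/\eps))^{O(1)}$.
Under the ETH, no such algorithm exists once both ends have arrays.
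Proposition~\ref{prop:reduce} shows what survives: a reduction to a dimension
independent of $N$ remains possible, at an SINR loss of at most
$20\log_{10}(1+\eps)$~dB. Since the list does not depend on the objective, one
list serves the whole rate region. It also preserves zero-forcing and alignment
constraints exactly.

The bounds describe worst-case growth. We have not optimized the constants, and
we do not claim that the schemes compete in speed with local methods such
as~\cite{Cao,WMMSE}. The lower bound is conditional on the ETH, and its
instances have an SNR that grows polynomially with $N$. Finally, the number of
streams is prescribed. Networks with few users but an unrestricted number of
streams per user are not shown to be tractable here.

\section{Conclusion}\label{sec:concl}
We determined the order of the complexity exponent of globally optimum linear
transceiver design for MIMO interference networks with $D$ streams. For every
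fixed $D$, the Pareto boundary, the max-min rate and the sum rate are computable
in polynomial time. For an accuracy of $\eps$ bits, the cost is
$(D\min\{N,1/\eps\})^{O(D^2)}$ times a fixed polynomial, at every SNR. Under the
ETH the exponent cannot be reduced to $o(D^2)$, so it is governed by the number
of links rather than the number of users.

\appendices

\section{Proof of Proposition~\ref{prop:forms}}\label{app:forms}
We may assume $\cE\neq\C^n$. Write $\qP^\perp=\qI-\qP$ and
$\cA(\mb{Y})=(\tr(\qA_j\mb{Y}))_{j=1}^M$. Define
\begin{equation*}
\kappa=\frac{\delta^2}{192M},\qquad \eta=\frac{\delta^2}{32},\qquad
\theta=\frac{\eta\delta}{48},
\end{equation*}
and $d=\min\{n,e+\lfloor2/\kappa\rfloor\}$. For $\vl\in\mathbb{R}^M$ let
\begin{equation*}
\qG(\vl)=\sum_{j=1}^M\lambda_j\qA_j,\qquad
\qT(\vl)=\qP^\perp\big(\qG(\vl)+\eta\qI\big).
\end{equation*}

\subsection{Construction of the List}
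The list has one member for each triple of the following choices.
\begin{itemize}
\item Choose $\hat\vl$ from a grid that approximates $[-1,1]^M$ within
$\theta/(2M)$ in each coordinate. Compute $\hat\qT$ with a rational SVD and
$\|\hat\qT-\qT(\hat\vl)\|\leq\theta/2$. Let $\cF$ be spanned by the right
singular vectors of its $d$ smallest singular values.

\item Choose $\vxi$ from a grid that approximates $[-2,2]^M$ within $\delta/16$
in each coordinate. Solve the convex problem
\begin{align}\label{eq:sdp}
\min_{\qX}\quad&\|\cA(\qX)-\vxi\|_\infty\nonumber\\
\text{s.t.}\quad&\mb{0}\preceq\qX\preceq\kappa\qP^\perp,\quad\tr(\qX)\leq2
\end{align}
to accuracy $\delta/8$, with a feasible output of the form
$\hat\qX=\sum_{l=1}^n\qf_l\qf_l^\dag$ and rational $\qf_l\in\cE^\perp$. The
feasible set contains a ball of inverse polynomial radius among the Hermitian
operators on $\cE^\perp$. The factors are obtained by rounding the square root
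of a more accurate solution, projecting onto $\cE^\perp$ and shrinking slightly.

\item Choose signs $(\varsigma_1,\dots,\varsigma_n)\in\{\pm1\}^n$ from a
four-wise independent family of unbiased signs. An explicit family with $O(n^2)$
members is given in~\cite{ABI}. Put $\qf=\sum_l\varsigma_l\qf_l$.
\end{itemize}
The listed subspace is $\cS=\cE+\cF+\C\qf$. Its dimension is at most
$2e+2/\kappa+1$. There are $(M/\delta)^{O(M)}n^2$ triples, and each is processed
in polynomial time. It remains to find a good triple for a given $\qz$.

\subsection{The Relaxed Problem and Its KKT Conditions}
Let $\mb{p}=\qP\qz$. For the analysis only, consider
\begin{align}\label{eq:ideal}
\min_{\qv,\qX}\quad&\tfrac12\big\|\cA(\qx\qx^\dag+\qX-\qz\qz^\dag)\big\|^2
+\eta\|\qv\|^2\nonumber\\
\text{s.t.}\quad&\qx=\mb{p}+\qv,\quad\qv\in\cE^\perp,\quad
\mb{0}\preceq\qX\preceq\kappa\qP^\perp .
\end{align}
The objective is coercive in $\qv$ and $\qX$ ranges over a compact set, so a
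minimizer exists. Fix one, and let $\vl=\cA(\qx\qx^\dag+\qX-\qz\qz^\dag)$. The
point $(\qz-\mb{p},\mb{0})$ has objective at most $\eta$. Therefore
\begin{equation}\label{eq:lambda}
\|\vl\|\leq\sqrt{2\eta}=\delta/4 .
\end{equation}
Since $\qA_1=\qI$, this gives
\begin{equation}\label{eq:trace}
\|\qx\|^2+\tr(\qX)=\|\qz\|^2+\lambda_1\leq2 .
\end{equation}

Stationarity in $\qv$ reads $\qP^\perp\qG(\vl)\qx+\eta\qv=\mb{0}$, that is,
\begin{equation}\label{eq:null}
\qT(\vl)\,\qx=\mb{0}.
\end{equation}
The gradient of the objective in $\qX$ is $\qG(\vl)$. Hence $\qX$ minimizes
$\tr(\qG(\vl)\mb{Y})$ over $\mb{0}\preceq\mb{Y}\preceq\kappa\qP^\perp$. Let
$\{\mb{e}_i\}$ be an orthonormal eigenbasis of $\qP^\perp\qG(\vl)\qP^\perp$ on
$\cE^\perp$, with eigenvalues $\mu_i$. Then
\begin{equation*}
\tr(\qG(\vl)\qX)=\sum_i\mu_i\,\mb{e}_i^\dag\qX\mb{e}_i,\qquad
0\leq\mb{e}_i^\dag\qX\mb{e}_i\leq\kappa .
\end{equation*}
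Comparison with $\mb{Y}=\kappa\sum_{\mu_i<0}\mb{e}_i\mb{e}_i^\dag$ shows that
$\mb{e}_i^\dag\qX\mb{e}_i=\kappa$ whenever $\mu_i<0$. By~\eqref{eq:trace}, at
most $2/\kappa$ of the $\mu_i$ are negative. As
$\qT(\vl)\mb{e}_i=(\mu_i+\eta)\mb{e}_i$, we conclude that
\begin{equation}\label{eq:gap}
\|\qT(\vl)\mb{y}\|\geq\eta\|\mb{y}\|
\end{equation}
for all $\mb{y}$ in a subspace of $\C^n$ of codimension at most $d$.

\subsection{Locating the Rank-One Part}
Take the grid point $\hat\vl$ nearest to $\vl$, so that
$\|\hat\qT-\qT(\vl)\|\leq\theta\leq\eta/2$. By~\eqref{eq:gap} and the
Courant--Fischer theorem, all singular values of $\hat\qT$ other than the $d$
smallest are at least $\eta/2$. Let $\boldsymbol{\Pi}$ be the orthogonal
projector onto $\cF$. From~\eqref{eq:trace} and~\eqref{eq:null},
\begin{equation*}
\tfrac{\eta}{2}\|\qx-\boldsymbol{\Pi}\qx\|\leq\|\hat\qT\qx\|\leq\sqrt2\,\theta .
\end{equation*}
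The vector $\hat\qx=\mb{p}+\qP^\perp\boldsymbol{\Pi}\qx$ lies in $\cE+\cF$.
Since $\qx-\hat\qx=\qP^\perp(\qx-\boldsymbol{\Pi}\qx)$, it satisfies
\begin{equation}\label{eq:close}
\qP\hat\qx=\mb{p},\qquad\|\qx-\hat\qx\|\leq3\theta/\eta=\delta/16 .
\end{equation}

\subsection{Rounding the Remaining Part}
By~\eqref{eq:trace}, $\qX$ is feasible for~\eqref{eq:sdp} and
$\cA(\qX)\in[-2,2]^M$. Take the grid point $\vxi$ nearest to $\cA(\qX)$. Then
\begin{equation}\label{eq:flat}
\|\cA(\hat\qX-\qX)\|_\infty\leq\tfrac{\delta}{16}+\tfrac{\delta}{8}
+\tfrac{\delta}{16}=\tfrac{\delta}{4}.
\end{equation}
The $j$th coordinate of
$\cA\big((\qx+\qf)(\qx+\qf)^\dag-\qx\qx^\dag-\hat\qX\big)$ is
\begin{equation*}
Y_j=2\sum_l\Re(\qx^\dag\qA_j\qf_l)\,\varsigma_l
+2\sum_{l<m}\Re(\qf_l^\dag\qA_j\qf_m)\,\varsigma_l\varsigma_m .
\end{equation*}
The monomials in this sum are orthonormal over a four-wise independent family.
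Using $\hat\qX\preceq\kappa\qI$, $\tr(\hat\qX)\leq2$ and $\|\qx\|^2\leq2$, we get
\begin{align*}
\mathtt{E}\{Y_j^2\}&\leq4\,\qx^\dag\qA_j\hat\qX\qA_j\qx
+2\,\tr(\qA_j\hat\qX\qA_j\hat\qX)\\
&\leq8\kappa+4\kappa .
\end{align*}
Thus $\mathtt{E}\{\sum_jY_j^2\}\leq12M\kappa=\delta^2/16$, and some member of
the family has $|Y_j|\leq\delta/4$ for all $j$. Together with~\eqref{eq:lambda}
and~\eqref{eq:flat}, this yields
\begin{equation*}
\big\|\cA\big((\qx+\qf)(\qx+\qf)^\dag-\qz\qz^\dag\big)\big\|_\infty\leq3\delta/4 .
\end{equation*}
The first coordinate shows that $\|\qx+\qf\|\leq\sqrt2$.

Finally, let $\qz'=\hat\qx+\qf\in\cS$. Then $\qP\qz'=\mb{p}$.
By~\eqref{eq:close}, replacing $\qx+\qf$ by $\qz'$ changes each form by at most
$\frac{\delta}{16}(2\sqrt2+\frac{\delta}{16})\leq\delta/4$. This
proves~\eqref{eq:forms}.

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
We reduce from one-in-three satisfiability~\cite{Schaefer}, which asks for an
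assignment that makes exactly one of the three literals in each clause true. A
disjunction $x\vee y\vee z$ is expressed by the three such clauses
$(\neg x,a,b)$, $(b,y,c)$ and $(c,d,\neg z)$ with new variables $a,b,c,d$. By
the ETH and the sparsification lemma~\cite{IPZ}, there is therefore a $c_1>0$
such that instances with at most $\nu$ variables and at most $\nu$ clauses
cannot be decided in time $O(2^{c_1\nu})$.

Fix $K\geq4$ and such an instance. Put
\begin{align*}
k&=\lfloor K(K-2)/4\rfloor, & \ell&=\lceil\nu/k\rceil,\qquad q=2^\ell,\\
\zeta&=(8400Kk^3q^4)^{-4}, & \rho&=3K8^K/\zeta .
\end{align*}
Note that $k\geq2$ and $k\geq K^2/10$.

\subsection{A System of $4k$ Quadratic Equations}
Add unused variables and split the variables into $k$ groups of size $\ell$.
Index the assignments to a group by $a\in\{0,\dots,q-1\}$. Split the clauses
into $k$ groups of size at most $\ell$. Let $c_{jia}$ be the integer with one
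base-4 digit for each clause of group $j$, equal to the number of literals of
that clause which belong to variable group $i$ and are true under $a$. Let $b_j$
have all these digits equal to one. Then $0\leq c_{jia},b_j<q^2$. A clause has
only three literals, so no carries occur, and $(a_1,\dots,a_k)$ solves the
instance if and only if
\begin{equation}\label{eq:sum}
\sum_{i=1}^k c_{jia_i}=b_j,\qquad j=1,\dots,k .
\end{equation}

Let $N=kq+k+2$, and name the coordinates of $\mb{y}\in\C^N$ as $y_0$, $y_{ia}$,
$t_i$ and $y_*$. With $\tau_a=a/q$, define for $i,j=1,\dots,k$
\begin{align*}
F_{1i}&=\textstyle\sum_a|y_{ia}|^2-|y_0|^2/k^2,\\
F_{2i}&=\textstyle\sum_a\tau_a|y_{ia}|^2-\bar y_0t_i/k,\\
F_{3i}&=\textstyle\sum_a\tau_a^2|y_{ia}|^2-|t_i|^2,\\
F_{4j}&=q^{-2}\big(\textstyle\sum_{i,a}c_{jia}|y_{ia}|^2-b_j|y_0|^2/k^2\big).
\end{align*}
These are forms $\mb{y}^\dag\qQ_m\mb{y}$, $m=1,\dots,4k$, where the $\qQ_m$ are
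rational, not necessarily Hermitian, and have norm at most one.

\subsection{The Network}
Let $\qZ=\mathsf{diag}(1,-1,\dots,-1)$, where the positive entry belongs to
$y_0$, and let $\qH=(3\qI+\qZ)/4$. Thus $\frac12\qI\preceq\qH\preceq\qI$. With
user indices taken modulo $K$, set
\begin{equation*}
\qH_{ss}=\rho\qH,\qquad\qH_{s,s+1}=\rho\qZ .
\end{equation*}
Place the matrices $\rho\qQ_m$ on $4k$ of the other $K(K-2)$ cross links, and
set any remaining links to zero. Let $R^*=\log_2(1+9\rho^2/16)$.

Suppose that $(a_1,\dots,a_k)$ satisfies~\eqref{eq:sum}. Take $y_0=k$,
$y_{ia_i}=1$, all other $y_{ia}=0$, $t_i=\tau_{a_i}$, and
$|y_*|^2=k^2-k-\sum_it_i^2\geq0$. All $4k$ forms vanish, and so does
$\mb{y}^\dag\qZ\mb{y}$. If every beamformer equals $\mb{y}/\|\mb{y}\|$, then all
cross gains are zero and all direct gains are $3\rho/4$. Every user then has
rate $R^*$.

We next prove a converse: \emph{if a feasible design has sum rate at least
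$KR^*-\zeta$, then~\eqref{eq:sum} has a solution.}

\subsection{The Cross Gains Are Small}
Such a design satisfies $\prod_s(1+\gamma_s)\geq e^{-\zeta}(9\rho^2/16)^K$. Each
factor is at most $2\rho^2$, so each is at least
$(2/e)(9/32)^K\rho^2\geq4^{-K}\rho^2$. Hence
\begin{equation}\label{eq:large}
\gamma_s\geq4^{-K}\rho^2/2\geq K/\zeta .
\end{equation}
It follows that
$1+\gamma_s\leq e^{\zeta/K}\gamma_s\leq e^{\zeta/K}\rho^2|\qu_s^\dag\qH\qw_s|^2$,
and so
\begin{equation}\label{eq:prod}
\prod_{s=1}^K|\qu_s^\dag\qH\qw_s|^2\geq e^{-2\zeta}(3/4)^{2K}.
\end{equation}
By~\eqref{eq:sinr} and~\eqref{eq:large}, every beamformer has squared norm at
least $4^{-K}/2$, and $|g_{st}|^2\leq2\cdot4^K$ for $s\neq t$.

Now normalize all beamformers to unit length. This preserves~\eqref{eq:prod} and
multiplies each gain by at most $2\cdot4^K$. From here on, therefore,
\begin{equation}\label{eq:cross}
\rho^{-1}|\qu_s^\dag\qH_{st}\qw_t|\leq3\cdot8^K/\rho=\zeta/K,\qquad s\neq t .
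\end{equation}

\subsection{The Beamformers Nearly Coincide}
Let $p_s=\qu_s^\dag\qZ\qu_s$ and $p'_s=\qw_{s+1}^\dag\qZ\qw_{s+1}$. Write the
moduli of the leading coordinates of $\qu_s$ and $\qw_{s+1}$ as $\cos\alpha$ and
$\cos\alpha'$, with $\alpha,\alpha'\in[0,\pi/2]$. Then $p_s=\cos2\alpha$ and
$p'_s=\cos2\alpha'$. The Cauchy--Schwarz inequality and~\eqref{eq:cross} give
$\cos(\alpha+\alpha')\leq|\qu_s^\dag\qZ\qw_{s+1}|\leq\zeta/K$. Hence
\begin{equation}\label{eq:pp}
p_s+p'_s=2\cos(\alpha+\alpha')\cos(\alpha-\alpha')\leq2\zeta/K .
\end{equation}
Define
\begin{align}
\chi_s&=\frac{|\qu_s^\dag\qH\qw_s|^2}
{(\qu_s^\dag\qH\qu_s)(\qw_s^\dag\qH\qw_s)},\nonumber\\
\varphi_s&=\Big(1+\frac{p_s}{3}\Big)\Big(1+\frac{p'_s}{3}\Big)\nonumber\\
&=\Big(1+\frac{p_s+p'_s}{6}\Big)^2-\Big(\frac{p_s-p'_s}{6}\Big)^2 .\label{eq:phi}
\end{align}
We have $\chi_s\leq1$. By~\eqref{eq:pp}, the first square in~\eqref{eq:phi}, and
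hence $\varphi_s$, is at most $e^{\zeta/K}$. Since
$\qu_s^\dag\qH\qu_s=\frac34(1+p_s/3)$, and likewise for $\qw_{s+1}$,
inequality~\eqref{eq:prod} states that $\prod_s\chi_s\varphi_s\geq e^{-2\zeta}$.
Consequently, for every $s$,
\begin{equation}\label{eq:each}
\chi_s\geq1-3\zeta,\qquad\varphi_s\geq1-3\zeta .
\end{equation}

For unit vectors let
$\mathsf{d}(\qu,\qw)=\min_\phi\|\qu-e^{\mathrm{i}\phi}\qw\|
=(2-2|\qu^\dag\qw|)^{1/2}$. This obeys the triangle inequality. We bound it
along the two kinds of links.
\begin{itemize}
\item \emph{Direct links:} The minimum of
$(\qu_s-c\qw_s)^\dag\qH(\qu_s-c\qw_s)$ over $c\in\C$ equals
$(\qu_s^\dag\qH\qu_s)(1-\chi_s)\leq3\zeta$. As $\qH\succeq\frac12\qI$, we get
$1-|\qu_s^\dag\qw_s|^2\leq6\zeta$. Thus
$\mathsf{d}(\qu_s,\qw_s)\leq\sqrt{12\zeta}\leq4\zeta^{1/4}$.

\item \emph{Links of the cycle:} From~\eqref{eq:phi} and~\eqref{eq:each},
$p_s+p'_s\geq-18\zeta$ and
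$(p_s-p'_s)^2/36\leq e^\zeta-1+3\zeta\leq5\zeta$. Hence
$p_s,p'_s\geq-16\sqrt\zeta$. The matrix $\qI+\qZ$ is twice the projector onto
the leading coordinate, so
\begin{equation*}
|\qu_s^\dag\qw_{s+1}|\geq\sqrt{(1+p_s)(1+p'_s)}-\zeta\geq1-17\sqrt\zeta .
\end{equation*}
Thus $\mathsf{d}(\qu_s,\qw_{s+1})\leq6\zeta^{1/4}$.
\end{itemize}
Along the chain $\qw_1,\qu_1,\qw_2,\dots,\qw_K,\qu_K$, every beamformer is
therefore within distance $10K\zeta^{1/4}$ of $\qx=\qw_1$. Each of the matrices
$\qZ$ and $\qQ_m$ has norm at most one and sits on a cross link.
By~\eqref{eq:cross},
\begin{equation}\label{eq:approx}
|\qx^\dag\qZ\qx|,\ |\qx^\dag\qQ_m\qx|\ \leq\ 21K\zeta^{1/4}=\frac{1}{400k^3q^4}.
\end{equation}

\subsection{Recovering an Assignment}
By~\eqref{eq:approx}, $|x_0|^2=(1+\qx^\dag\qZ\qx)/2\geq1/4$. Put
$\mb{y}=k\qx/x_0$. Then $y_0=k$, and all $4k$ forms have modulus at most
$\omega=1/(100kq^4)$ at $\mb{y}$. The bounds on $F_{1i}$ and $F_{2i}$ give
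$|t_i|\leq1+2\omega\leq2$. Expanding the square,
\begin{equation*}
\sum_a|y_{ia}|^2|\tau_a-t_i|^2=F_{3i}-2\Re(\bar t_iF_{2i})+|t_i|^2F_{1i}
\leq9\omega .
\end{equation*}
Let $\tau_{a_i}$ be a grid value nearest to $t_i$. All other $\tau_a$ are at
distance at least $1/(2q)$ from $t_i$. Hence
\begin{equation*}
\sum_{a\neq a_i}|y_{ia}|^2\leq36q^2\omega,\qquad
\big||y_{ia_i}|^2-1\big|\leq37q^2\omega .
\end{equation*}
Inserting these bounds into $|F_{4j}|\leq\omega$ gives
\begin{equation*}
\Big|\sum_ic_{jia_i}-b_j\Big|\leq q^2(\omega+73kq^2\omega)\leq0.74 .
\end{equation*}
The left-hand side is an integer, so~\eqref{eq:sum} holds. This proves the
converse.

\subsection{Running Time}
A solvable instance gives sum rate at least $KR^*$ and max-min rate at least
$R^*$. An unsolvable one gives sum rate below $KR^*-\zeta$, and hence max-min
rate below $R^*-\zeta/K$. Either optimum, computed within $\eps=\zeta/(3K)$,
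decides the instance.

We have $L=O_K(q^2\log q)$ and $1/\eps=O_K(q^{16})$, so $L/\eps=O_K(q^{19})$.
Also $q\leq2^{1+10\nu/K^2}$. The network is constructed, and the final
comparison made, in time $O_K(q^{O(1)})$. This is $O_K(2^{c_1\nu})$ once $K$
exceeds a constant $K_0$. An algorithm with running time~\eqref{eq:lower} would
take a further $O_K(2^{190c\nu})$ steps. For $c=c_1/190$, this contradicts the
choice of $c_1$.

\end{document}
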